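# A short proof of unbounded-error quantum advantage in sublogarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakaryılmaz and Say proved that, with unbounded error, quantum Turing machines are strictly more powerful than probabilistic ones for every space bound $o(\log\log n)$, and for every bound $o(\log n)$ if the input head is one-way. We give a short proof by elementary linear algebra. It uses the same language and the same restricted quantum model, and it includes the classical lower bounds that the original proof quotes. One further lemma extends the two-way separation to every space bound $o(\log n)$.

## 1. Known results and what is new

Let $\mathrm{PrSPACE}(s)$ and $\mathrm{PrQSPACE}(s)$ be the classes of languages recognized with unbounded error in space $O(s)$ by probabilistic and quantum Turing machines (PTMs and QTMs). The separating language is due to Nasu and Honda [1]:

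$$
L=\{a^xba^{y_1}b\cdots a^{y_t}b \;:\; x,t,y_1,\dots,y_t\ge 1,\ \ x=y_1+\dots+y_j \text{ for some } 1\le j\le t\}.
$$

**Theorem 1** (Yakaryılmaz and Say [2]; part (b) is due to Freivalds and Karpinski [3]).

* **(a)** There is a one-way Kondacs–Watrous quantum finite automaton that accepts every word of $L$ with probability greater than $1/2$, and every other word with probability exactly $1/2$. It has algebraic amplitudes and always halts in linear time.
* **(b)** No PTM recognizes $L$ with unbounded error in space $o(\log\log n)$. No one-way PTM does so in space $o(\log n)$.
* **(c)** $\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)$ for every $s=o(\log\log n)$. For one-way machines, the inclusion is proper for every $s=o(\log n)$.

The simplest earlier proof I know is the one in [2], repeated in [4]. It quotes (b). For (a), it builds an automaton with 27 nonhalting states and 67 transition rules, whose amplitudes are chosen by hand to ensure unitarity. That automaton performs a Fourier transform at every candidate position $j$, and the analysis follows the resulting paths to the end of the input.

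**The new proof** makes three simplifications.

1. The automaton has 9 nonhalting states and is specified by 16 rules with coefficients $\pm1$. A single formula supplies unitarity.
2. Only the rule for the right endmarker uses a minus sign. The analysis of interference reduces to the identity $(\varphi+\gamma)^2-(\varphi-\gamma)^2=4\varphi\gamma$.
3. Both lower bounds are proved together, from the fact that functions realizing every sign pattern are linearly independent.

The whole proof is in Sections 3–5 and uses no result of [2] or [3]. Section 6 adds one lemma to obtain a stronger theorem, which to my knowledge is new.

**Theorem 2.** No PTM, even a two-way one, recognizes $L$ with unbounded error in space $o(\log n)$. Hence $\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)$ for every $s=o(\log n)$.

Whether such a PTM exists was left unresolved in [2, Section 4]. The lower bound is optimal, since a deterministic machine recognizes $L$ with a binary counter. For space-constructible $s=\Omega(\log n)$, Watrous [5] showed that the two classes coincide in his QTM models. Sublogarithmic separations are also known for *bounded* error [6, 7], but their classical lower bounds rely on the error gap.

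**Sources of the ideas.** Comparing lengths through the running times of interfering paths is due to Kondacs and Watrous [8], and was applied to $L$ in [2]. Scaling a matrix and sending the surplus to paired halting states is used in [2, Section 5] for real-time automata. I apply that idea to an automaton that pauses, using Halmos's square-root dilation [9].

Describing a two-way machine by a Markov chain of boundary crossings is standard; see [10, 11]. So is the dimension argument for sign patterns, which Chen and Wu [12] recently applied to real-time automata. Lemma 4 is a weak form of Warren's theorem [13], proved by the critical-point method (see [14]) and used in the manner of Goldberg and Jerrum [15].

## 2. Models

We use the definitions of [2]. The read-only input tape holds $\vdash w\dashv$, with the head initially on $\vdash$. A machine is *one-way* if this head never moves left; it may stay put. The work tape is initially blank. A machine runs in space $s\ge1$ if, with probability 1, its work head stays within $s(|w|)$ consecutive squares.

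Let $f(w)$ be the acceptance probability. The machine recognizes a language *with unbounded error* if that language is $\{w:f(w)>\lambda\}$ or $\{w:f(w)\ge\lambda\}$ for some real cutpoint $\lambda$.

Transition probabilities and amplitudes of Turing machines are polynomial-time computable numbers. Our lower bounds hold even for arbitrary real probabilities. They do not assume that the machine halts, or that $s$ is monotone or constructible.

Each transition of a QTM also writes a symbol $\omega$ in a finite register. The register is measured to decide whether to accept, reject or continue, and is then erased. Let $E_\omega$ be the matrix, indexed by configurations, of the amplitudes of transitions that write $\omega$. The QTM is well formed if $\sum_\omega E_\omega^\dagger E_\omega=I$.

A *one-way Kondacs–Watrous automaton* has finitely many states, each of type nonhalting, accepting or rejecting. Each state $p$ has a head move $d(p)\in\{0,1\}$, and each tape symbol $\sigma$ has a unitary matrix $U_\sigma$. If square $i$ holds $\sigma$, a step applies

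$$
|p,i\rangle\mapsto\sum_{p'}U_\sigma[p',p]\;|p',\,i+d(p')\rangle
$$

and then measures the type of the state. This is a one-way QTM that does not use its work tape and writes the type of the new state in its register.

As usual, we follow the nonhalting part of the state vector without renormalizing it. The probability of accepting at a given step is the squared norm of the accepting part produced at that step, and likewise for rejecting.

## 3. The quantum automaton: proof of Theorem 1(a)

### A race

Let $N$ consist of a start state $q$ and the eight states in the table below. These will be the nonhalting states. Add an accepting state $\mathsf{acc}$ and a rejecting state $\mathsf{rej}$. The head stays put on entering a primed state or any halting state. Otherwise it moves right.

Ignoring unitarity for now, define linear maps $A_\sigma:\mathbb R^N\to\mathbb R^{N\cup\{\mathsf{acc},\mathsf{rej}\}}$ by $A_\vdash q=F_0+G_0$ and the following table. All unspecified images are zero.

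| state | $A_a$ | $A_b$ | $A_\dashv$ |
|---|---|---|---|
| $F_0$ | $F_0'$ | $F_1$ | |
| $F_0'$ | $F_0$ | | |
| $F_1$ | $F_2$ | | $\mathsf{acc}+\mathsf{rej}$ |
| $F_2$ | $F_2$ | $F_1$ | |
| $G_0$ | $G_0$ | $G_1$ | |
| $G_1$ | $G_1'$ | $G_1+G_2$ | |
| $G_1'$ | $G_1$ | | |
| $G_2$ | $G_2$ | $G_2$ | $\mathsf{acc}-\mathsf{rej}$ |

Read the table as describing two classical runners, $F$ and $G$, with $G_1+G_2$ a nondeterministic choice. A path *finishes* when it uses a rule in the last column.

* $F$ pauses once on each $a$ of the first block. It finishes exactly when $w=a^xba^{y_1}b\cdots a^{y_t}b$ with $x,t\ge0$ and all $y_i\ge1$. It then finishes at step $|w|+2+x$.
* On such a word, $G$ pauses once on each $a$ between the first $b$ and a later $b$ of its choice. Its paths therefore finish at the steps $|w|+2+y_1+\dots+y_j$, for $1\le j\le t$.

Let $\varphi_\tau$ and $\gamma_\tau$ count the paths of $F$ and of $G$ that finish at step $\tau$. A tie forces $x,t\ge1$, so

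$$
w\in L\iff \varphi_\tau\gamma_\tau>0\ \text{ for some }\tau. \tag{1}
$$

### Making it unitary

Every row and column of $A_\sigma$ has at most two nonzero entries, each $\pm1$. By Cauchy–Schwarz, $\|A_\sigma\psi\|\le2\|\psi\|$ for all $\psi$. So $\frac12\left(I-\frac14A_\sigma^{T}A_\sigma\right)$ is positive semidefinite and has a symmetric square root $R_\sigma$.

Add an accepting copy and a rejecting copy of $N$ to the state set. For $\psi\in\mathbb R^N$, put

$$
U_\sigma\psi=\left(\tfrac12A_\sigma\psi,\ R_\sigma\psi,\ R_\sigma\psi\right), \tag{2}
$$

with the last two components in the two new copies. This is an isometry, since $\frac14A_\sigma^TA_\sigma+2R_\sigma^2=I$. Extend it to an orthogonal matrix by Gram–Schmidt.

Diagonalization of symmetric matrices and Gram–Schmidt both work over the real algebraic numbers. So all amplitudes can be taken algebraic, and hence polynomial-time computable.

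### The acceptance probability

Outside the two new copies, each step acts as the table multiplied by $\frac12$. No path pauses twice in a row or continues past $\dashv$, so the automaton halts with certainty within $2|w|+2$ steps.

The two copies receive identical amplitudes, so they contribute equally to acceptance and rejection. The states $\mathsf{acc}$ and $\mathsf{rej}$ are entered only on $\dashv$. At step $\tau$ their amplitudes are $2^{-\tau}(\varphi_\tau+\gamma_\tau)$ and $2^{-\tau}(\varphi_\tau-\gamma_\tau)$. Therefore

$$
2f(w)-1=\sum_\tau4^{-\tau}\left[(\varphi_\tau+\gamma_\tau)^2-(\varphi_\tau-\gamma_\tau)^2\right]=4\sum_\tau4^{-\tau}\varphi_\tau\gamma_\tau .
$$

By (1), this is positive if $w\in L$ and zero otherwise. ∎

## 4. The classical lower bounds: proof of Theorem 1(b)

Suppose a PTM recognizes $L$ with unbounded error in space $s$. Fix $n\ge1$ and write $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, list $S\cup\{n+1\}$ as $i_1<\dots<i_t$ and put

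$$
v_S=a^{i_1}b\,a^{i_2-i_1}b\cdots a^{i_t-i_{t-1}}b .
$$

The *test words* $a^xbv_S$, for $x\in[n]$ and $S\subseteq[n]$, have length at most $3n+3$ and satisfy

$$
a^xbv_S\in L\iff x\in S .
$$

There are finitely many test words, and every member of $L$ has a larger acceptance probability than every nonmember. So we can fix $\mu$ such that, on test words, $f>\mu$ if $x\in S$ and $f<\mu$ if $x\notin S$.

A *memory state* consists of the internal state, the work tape contents and the work head position. Let $C$ be the set of nonhalting memory states reachable on test words, and put $k=2|C|+2$. Then

$$
k\le 2^{O(s^*(n))},\qquad\text{where } s^*(n)=\max_{m\le3n+3}s(m). \tag{3}
$$

If $s$ is $o(\log\log n)$, or $o(\log n)$, then so is $s^*$.

**Lemma 3.** There are real polynomials $p_1,\dots,p_n$ in $k^2$ variables, and points $Y_S$ for $S\subseteq[n]$, such that

$$
p_x(Y_S)>0\ \text{ if }x\in S,\qquad p_x(Y_S)<0\ \text{ if }x\notin S .
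$$

Each $p_x$ has degree at most 1 in each variable and total degree at most $k$. For a one-way machine, the total degree can be taken to be at most 1.

*Proof.* Cut the input tape between $\vdash a^xb$ and $v_S\dashv$. Consider the following $k$ *events*:

* the start, numbered 1;
* acceptance, numbered $k$;
* for each $c\in C$ and each direction, "the head has just crossed the cut in that direction, and the memory state is $c$".

A step that halts is not counted as a crossing.

Every event $e\ne k$ specifies a configuration. Let $M[e,e']$ be the probability that, from this configuration, the next crossing or acceptance occurs and is the event $e'$. Let row $k$ of $M$ be zero. Then $M$ is nonnegative with row sums at most 1, and by the Markov property

$$
f(a^xbv_S)=\sum_{j\ge0}M^j[1,k]. \tag{4}
$$

Between events, the head stays on one side of the cut. So the rows for the start and for leftward crossings depend only on $x$, and the rows for rightward crossings depend only on $S$. Split $M$ accordingly as $M=X_x+Y_S$. The variables of our polynomials are the entries of a $k\times k$ matrix $Y$.

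A one-way machine crosses the cut at most once, so we can take

$$
p_x(Y)=(X_x+X_xY)[1,k]-\mu .
$$

For a two-way machine, $I-M$ may be singular, so we discount the sum (4). For $0\le\theta<1$, the matrix $I-\theta M$ is invertible, and

$$
f_\theta:=\sum_{j\ge0}\theta^jM^j[1,k]=(I-\theta M)^{-1}[1,k].
$$

Also $\det(I-\theta M)>0$, because this determinant equals 1 at $\theta=0$ and never vanishes on $[0,1)$.

As $\theta\to1$, the value $f_\theta$ tends to $f$ by monotone convergence. Fix $\theta<1$ such that $f_\theta-\mu$ and $f-\mu$ have the same sign on all the finitely many test words. Put $B=I-\theta(X_x+Y)$ and

$$
p_x(Y)=\operatorname{adj}(B)[1,k]-\mu\det B .
$$

By Cramer's rule, $p_x(Y_S)=\det(I-\theta M)\,(f_\theta-\mu)$, which has the required sign. The degree bounds hold because the entries of $B$ are affine and each variable occurs in just one entry. ∎

The polynomials $p_1,\dots,p_n$ are linearly independent. Indeed, given real numbers $c_x$, not all zero, take $S=\{x:c_x>0\}$. Then $\sum_xc_x\,p_x(Y_S)>0$.

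So $n$ is at most the number of available monomials:

$$
n\le2^{k^2}\ \text{ in general},\qquad n\le k^2+1\ \text{ for a one-way machine}.
$$

If $s=o(\log\log n)$, then (3) gives $k^2=(\log n)^{o(1)}$, and the first inequality fails for large $n$. If $s=o(\log n)$, then $k^2=n^{o(1)}$, and the second fails. ∎

## 5. The separation: proof of Theorem 1(c)

Parts (a) and (b) put $L$ in each quantum class and outside the corresponding probabilistic class. It remains to check the standard inclusion.

Given a PTM, let a QTM perform each transition with amplitude equal to the square root of its probability. It also writes the full name $\omega$ of the transition in its register: old state, symbols read, new state, symbol written and head moves. The symbol $\omega$ signals accept, reject or continue according to the new state.

Given $\omega$, the new configuration determines the old one. So $E_\omega^\dagger E_\omega$ is diagonal, and its entry at a configuration is the probability of taking $\omega$ there. Hence $\sum_\omega E_\omega^\dagger E_\omega=I$.

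Each $E_\omega$ sends basis vectors to multiples of basis vectors, so the QTM has the same distribution over configurations as the PTM at every step. Acceptance probabilities, space and one-wayness are preserved. The amplitudes are polynomial-time computable because $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$. ∎

This completes the proof of Theorem 1.

## 6. All sublogarithmic bounds: proof of Theorem 2

For the stronger bound, we count sign patterns in Lemma 3. Say that $p_1,\dots,p_n$ *realize* $\pi\in\{\pm1\}^n$ at a point $z$ if $\pi_xp_x(z)>0$ for all $x$.

**Lemma 4.** Any $n$ real polynomials of degree at most $d\ge1$ in $m$ variables realize at most $(2nd+1)^m$ sign patterns.

*Proof.* Put $D=2nd$ and $P=(p_1\cdots p_n)^2$, so that $\deg P\le D$. Choose one point for each realized pattern. Take $\eta>0$ so small that

$$
H(z)=P(z)-\eta\left(1+z_1^{D+2}+\dots+z_m^{D+2}\right)
$$

is positive at all the chosen points. Since $D+2$ is even and exceeds $\deg P$, we have $H(z)\to-\infty$ as $\|z\|\to\infty$.

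For each realized pattern $\pi$, maximize $H$ on the compact set

$$
\{z: H(z)\ge0,\ \ \pi_xp_x(z)\ge0\text{ for all }x\}.
$$

At a maximizer, $H>0$ and hence $P>0$, so all the defining inequalities are strict. The maximizer therefore realizes $\pi$, and it is a critical point of $H$. We obtain a finite set $Z$, with one point for each realized pattern, on which

$$
\eta(D+2)\,z_j^{D+1}=\frac{\partial P}{\partial z_j}(z)\qquad(1\le j\le m).
$$

The right side has degree less than $D$. So, on $Z$, any monomial divisible by some $z_j^{D+1}$ equals a polynomial of smaller total degree. By induction, every polynomial agrees on $Z$ with a linear combination of the $(D+1)^m$ monomials whose exponents are all at most $D$.

By interpolation, every real function on the finite set $Z$ is the restriction of a polynomial. Comparing dimensions gives $|Z|\le(D+1)^m$. ∎

The polynomials of Lemma 3 realize all $2^n$ patterns. Lemma 4, with $d=k$ and $m=k^2$, gives

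$$
n\le k^2\log_2(2nk+1).
$$

If $s=o(\log n)$, then $k=n^{o(1)}$ by (3). The right side is then $n^{o(1)}$, a contradiction. Together with Theorem 1(a) and the inclusion in Section 5, this proves Theorem 2. ∎

## Appendix. Real-time automata

A separate result of [2] concerns *real-time* automata, whose head moves right at every step and whose transition values need not be computable. It says that real-time Kondacs–Watrous automata and real-time probabilistic automata recognize the same languages with unbounded error. It is not needed above, but with formula (2) its original proof takes only a few lines.

Take a real-time probabilistic automaton with state set $N$, column-stochastic matrices $T_\sigma$, acceptance probability $f$ and cutpoint $\lambda$. Let $\ell(\psi)$ be the sum of the coordinates of $\psi$. Let $h(\psi)$ be the total weight of $T_\dashv\psi$ on accepting states, minus $\lambda\ell(\psi)$. Put $A_\sigma=T_\sigma$ for every symbol other than $\dashv$, and

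$$
A_\dashv\psi=(\ell+h)(\psi)\,\mathsf{acc}+(\ell-h)(\psi)\,\mathsf{rej}.
$$

Complete these maps as in (2), replacing the scale factor $\frac12$ by a small $\varepsilon>0$ and taking $R_\sigma^2=\frac12(I-\varepsilon^2A_\sigma^TA_\sigma)$. The resulting real-time automaton accepts with probability $\frac12+2\varepsilon^{2(|w|+2)}(f(w)-\lambda)$, so it recognizes the same language.

Conversely, for a real-time quantum automaton, consider the unnormalized nonhalting density matrix together with the accumulated acceptance probability. Each symbol transforms this pair real-linearly. Turakainen's theorem [16] says that, for any real vectors $u,v$ and matrices $W_\sigma$, the language $\{w:u^TW_{w_{|w|}}\cdots W_{w_1}v>\lambda\}$ is recognized with a strict cutpoint by a real-time probabilistic automaton. This settles strict cutpoints, and nonstrict ones follow by taking complements.
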